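\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb{Z}}

\title[Semiprime unit fractions by counting]{Semiprime unit fractions by counting:\\ a short proof of Erd\H{o}s Problem \#306}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11D68; Secondary 11B25, 11B75}
\keywords{Egyptian fractions, semiprimes, subset sums, density increment}

\begin{document}

\begin{abstract}
Tang and Li have shown that a positive rational with squarefree denominator can always be written as a sum of distinct fractions $1/(pq)$, with $p\ne q$ prime (Erd\H{o}s Problem \#306). Both proofs use the circle method. We give a short proof that only counts subset sums. A family of such fractions with arbitrarily small total already has subset sums of positive density. Until these sums contain a long arithmetic progression, one more fraction can be adjoined so that the density rises by at least twice its value. Since the density is essentially bounded by the total, a progression must appear, and any target can be steered into it. We use nothing beyond Chebyshev's bound $p_n=O(n\log n)$ and the Cauchy--Davenport inequality.
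\end{abstract}

\maketitle

\section{Introduction}

Which rationals are sums of distinct fractions $1/(pq)$, where $p$ and $q$ are different primes? Such a sum has squarefree denominator, and Erd\H{o}s and Graham \cite{ErGr80} asked whether this is the only restriction; the question is Problem \#306 in \cite{Bloom}. Butler, Erd\H{o}s and Graham \cite{BEG15} represented all positive integers using three primes in place of two. With two primes, Li \cite{Li26a} reached all admissible targets that are at least $1/5$. The question was settled in a Lean development of Tang \cite{Tan26}, and Li \cite{Li26b} then gave an elementary proof, the simplest earlier one that we know.

\begin{theorem}\label{thm:main}
Every positive rational $a/b$ with $b$ squarefree is the sum of the reciprocals of finitely many distinct integers, each of which is a product of two distinct primes.
\end{theorem}

Our proof uses no Fourier analysis and no computation. It consists of three short lemmas and one proposition, and it rests on two textbook facts, stated in \S\ref{sec:inputs}.

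\subsection*{Outline}
Let $p_1<p_2<\cdots$ be the primes, and put
\[
 P_n=p_1\cdots p_n,\qquad G_n=\frac1{P_n}\Z .
\]
An \emph{edge} of \emph{level} $n$ is a fraction $1/(p_jp_n)$ with $j<n$. The \emph{mass} of a set of edges is its sum, and the \emph{density} of a finite set $S\subseteq G_n$ is $|S|/P_n$.

At every large level $n$ we set aside two disjoint sets of edges $X_n$ and $Y_n$. The subset sums of each meet every coset of $G_{n-1}$ in $G_n$, and all these sets together have finite mass (\S\ref{sec:construction}). The argument then has three steps.
\begin{enumerate}[label=\Roman*.]
\item \emph{Positive density.} Start from the empty set at a large level $k$. Adjoining $X_n$ multiplies the number of subset sums by at least $p_n$, so their density never drops below $1/P_k$.
\item \emph{A progression.} Put $\delta=1/(2P_k)$ and fix any $m\ge k$. While the subset sums contain no translate of $G_m\cap[0,\delta]$, every large level offers an edge $e$ that raises the density by at least $2e$ (\S\ref{sec:edge}). The mass rises only by $e$, so this must stop while the mass is still small (\S\ref{sec:count}).
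\item \emph{Hitting the target.} Approximate the target greedily, and use the sets $Y_n$ to clear the primes above $p_m$ from the denominator of the remainder. Because $\delta$ does not depend on $m$, we can make the cost of this at most $\delta/2$. The progression supplies what is left (\S\ref{sec:reduction}).
\end{enumerate}

\subsection*{Relation to previous work}

\emph{The proofs of Tang and Li.} Both express a count of representations as a finite Fourier sum, and show that the small frequencies outweigh the others. Li does this on a complete bipartite graph between two scales of primes, after reducing to small targets and tuning the mass of the graph. He sorts the frequencies into three classes, and bounds the two minor classes by a divisor count and a rigidity lemma. We know \cite{Tan26} only through the account in \cite{Li26b}, and we use no result of either work.

\emph{What we borrow.}
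\begin{itemize}
\item \emph{Adding one prime at a time,} with subset sums covering all residues modulo the new prime, is the scheme of \cite{BEG15} and \cite{Li26a}. Keeping the mass small by using only primes just below the new one is also in \cite{Li26a}, which is the closest antecedent of our method.
\item \emph{Clearing primes from a denominator,} largest first, is a standard device for Egyptian fractions; see Martin \cite{Mar99}. Conlon et al.\ \cite{CFH24} combine it with a reserved set that absorbs the last remainder.
\item \emph{Growing subset sums} by the subadditivity \eqref{eq:sub} is the method of Erd\H{o}s and Heilbronn \cite{EH64} and Olson \cite{Ols68}; see \cite[\S2.7]{CFP23} for its use in the integers. Lemma~\ref{lem:cover} is a weak form of their covering theorem, and we prove it by their method.
\end{itemize}

\emph{What is new.} In \cite{Li26a} an interval of subset sums is found by computer and then propagated, so its position limits the targets that can be reached. Step~II produces such an interval as near to $0$ as we wish, with no base case, by comparing density with mass. It replaces all of the major-arc and minor-arc analysis in \cite{Li26b}. Targets of all sizes are treated at once, and no lower bound for primes in dyadic intervals is needed. We do not try to keep the denominators small, and \cite{Li26b} controls them much better.

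\section{Subset sums modulo a prime}\label{sec:inputs}

We quote two classical facts.
\begin{itemize}
\item \emph{Chebyshev's bound} \cite[Theorem~9]{HW}: $p_n=O(n\log n)$. In particular, $\sum_n1/p_n$ diverges.
\item \emph{The Cauchy--Davenport inequality} \cite{Dav35}: if $p$ is prime and $C,D\subseteq\Z/p\Z$ are nonempty, then $|C+D|\ge\min\{p,\,|C|+|D|-1\}$.
\end{itemize}

For a finite subset $A$ of an abelian group, let $\sigma(A)$ be the sum of its elements, and let $\Sigma(A)=\{\sigma(B):B\subseteq A\}$; thus $\Sigma(\emptyset)=\{0\}$. For a finite subset $S$ and a group element $t$, put
\[
 \partial_S(t)=|(S+t)\setminus S|.
\]
This measures the gain from one more summand: if $S=\Sigma(A)$ and $x\notin A$, then
\begin{equation}\label{eq:gain}
 |\Sigma(A\cup\{x\})|=|S|+\partial_S(x).
\end{equation}
An element of $(S+t+t')\setminus S$ lies in $(S+t+t')\setminus(S+t')$ or in $(S+t')\setminus S$, so
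\begin{equation}\label{eq:sub}
 \partial_S(t+t')\le\partial_S(t)+\partial_S(t').
\end{equation}

\begin{lemma}[Covering]\label{lem:cover}
If $p$ is a sufficiently large prime and $R$ is a set of at least $p^{2/3}$ nonzero residues modulo $p$, then $\Sigma(R)=\Z/p\Z$.
\end{lemma}
\begin{proof}
Put $h=\lceil2p^{1/3}\rceil$. We build $A\subseteq R$ one element at a time, starting from $\emptyset$. Suppose that $|A|\le|R|/2$ and that $S=\Sigma(A)$ has $\beta p$ elements, where $\beta<1$. The average of $\partial_S(t)$ over all residues $t$ is $\beta(1-\beta)p$. By Cauchy--Davenport, applied repeatedly to $(R\setminus A)\cup\{0\}$, every $t$ is a sum of at most $h$ elements of $R\setminus A$, repetitions allowed. So \eqref{eq:sub} gives an $x\in R\setminus A$ with $\partial_S(x)\ge\beta(1-\beta)p/h$.

Adjoin $x$ to $A$. By \eqref{eq:gain}, either $S$ becomes the whole group, or the ratio $|S|/(p-|S|)$ is multiplied by at least
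\[
 \frac{1+(1-\beta)/h}{1-\beta/h}=1+\frac1{h-\beta}\ge1+\frac1h .
\]
This ratio lies between $1/p$ and $p$ as long as $S\ne\Z/p\Z$. Hence the process ends after $O(h\log p)$ steps. For large $p$ this is fewer than $|R|/2$, so it ends with $S=\Z/p\Z$.
\end{proof}

\section{The construction}\label{sec:construction}

The sets $X_n$ below are used to pass from level $n-1$ up to level $n$, and the sets $Y_n$ to come back down.

\begin{lemma}[Two families]\label{lem:stars}
There are an integer $n_0\ge1$ and, for each $n>n_0$, disjoint sets
\[
 X_n,\,Y_n\subseteq\Big\{\frac1{p_jp_n}:\ \frac n2<j<n\Big\}
\]
with the following properties.
\begin{enumerate}[label=(\roman*)]
\item Each of $\Sigma(X_n)$ and $\Sigma(Y_n)$ meets all $p_n$ cosets of $G_{n-1}$ in $G_n$.
\item The tails $\eta_k=\sum_{n>k}\sigma(X_n\cup Y_n)$, for $k\ge n_0$, are finite and tend to $0$.
\end{enumerate}
\end{lemma}
\begin{proof}
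For large $n$, Chebyshev's bound gives $\lceil p_n^{2/3}\rceil\le n^{3/4}$, so there is room to choose disjoint sets $X_n,Y_n$ with $\lceil p_n^{2/3}\rceil$ elements each. Since $p_j\ge j$, all these edges are at most $2/n^2$. Thus $\sigma(X_n\cup Y_n)\le4n^{-5/4}$, which gives (ii).

The map $x\mapsto P_nx\bmod p_n$ identifies $G_n/G_{n-1}$ with $\Z/p_n\Z$, and sends $1/(p_jp_n)$ to $P_{n-1}p_j^{-1}$. These residues are distinct and nonzero, because the primes $p_j<p_n$ are distinct and nonzero modulo $p_n$. So (i) follows from Lemma~\ref{lem:cover}.
\end{proof}

Fix these sets from now on, and write $Y=\bigcup_{n>n_0}Y_n$.

\section{Reduction to a progression}\label{sec:reduction}

\begin{proposition}\label{prop:core}
Let $m\ge k\ge n_0$, and put $\delta=1/(2P_k)$ and $I=G_m\cap[0,\delta]$. There are a finite set $A$ of edges, disjoint from $Y$, and a number $s\in[0,2\eta_k]$ such that $s+I\subseteq\Sigma(A)$.
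\end{proposition}

We prove this in \S\S\ref{sec:edge}--\ref{sec:count}. Its point is that $k$ alone fixes $\delta$ and the bound for $s$, while the step $1/P_m$ of the progression $I$ may be chosen afterwards.

\begin{proof}[Proof of Theorem~\ref{thm:main} from Proposition~\ref{prop:core}]
Let $\tau=a/b$. Choose $k\ge n_0$ so large that $2\eta_k+\delta\le\tau$, where $\delta=1/(2P_k)$. Then choose $m\ge k$ with $\eta_m\le\delta/2$. Take $A$ and $s$ from the proposition, so that $\tau-s\ge\delta$.

For all large $n$, the edge $1/(p_1p_n)$ is at most $\delta/2$ and lies outside $A\cup Y$. These edges have divergent sum. Subtract them from $\tau-s$ one at a time until the remainder is at most $\delta$. This gives a finite set $B$ of edges, disjoint from $A\cup Y$, with
\[
 r=\tau-s-\sigma(B)\in[\delta/2,\delta].
\]

Since $b$ is squarefree and $s\in\Sigma(A)$, we have $r\in G_N$ for some $N>m$. For $n=N,N-1,\dots,m+1$ in turn, Lemma~\ref{lem:stars}(i) lets us subtract some $y_n\in\Sigma(Y_n)$ so that the remainder passes from $G_n$ into $G_{n-1}$. In total we subtract at most $\eta_m\le\delta/2$. So the last remainder $r'$ lies in $G_m\cap[0,\delta]=I$, and
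\[
 \tau=(s+r')+\sigma(B)+\sum_{m<n\le N}y_n,\qquad s+r'\in\Sigma(A).
\]
The sets $A,B,Y_{m+1},\dots,Y_N$ are pairwise disjoint, so this writes $\tau$ as a sum of distinct edges.
\end{proof}

\section{A lemma about a single edge}\label{sec:edge}

Fix $k,m,\delta$ and $I$ as in Proposition~\ref{prop:core}. A set without a translate of $I$ gains many points when it is shifted by $1/P_m$. We break this shift into edges, one of which must account for its share of the gain.

\begin{lemma}[A good edge]\label{lem:edge}
Let $S$ be a nonempty finite set of rationals containing no translate of $I$, and let $n\ge mP_m$. Then some edge $e=1/(p_jp_n)$ with $j\le m$ satisfies
\[
 \partial_S(e)\ge\frac e\delta\,|S|.
\]
\end{lemma}
\begin{proof}
Put $t=1/P_m$, and split $S$ into maximal progressions of step $t$. Each has at most $\delta/t$ terms, since a longer one would contain a translate of $I$. Each contributes exactly one point to $(S+t)\setminus S$. Hence $\partial_S(t)\ge t|S|/\delta$.

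The integers $P_m/p_j$, for $j\le m$, have greatest common divisor $1$, so
\[
 \frac{p_n}{P_m}=\sum_{j\le m}\frac{c_j}{p_j}
\]
with integers $c_j$. By moving integer parts into the first term we arrange that $0\le c_j<p_j$ for $j\ge2$. Then $c_1>0$, because $p_n/P_m\ge m$. Dividing by $p_n$ gives $t=\sum_jc_je_j$, where $e_j=1/(p_jp_n)$. By \eqref{eq:sub},
\[
 \sum_{j\le m}c_j\,\partial_S(e_j)\ \ge\ \partial_S(t)\ \ge\ \frac t\delta\,|S|\ =\ \sum_{j\le m}c_j\,\frac{e_j}\delta\,|S|.
\]
The $c_j$ are nonnegative and not all zero, so one of the $e_j$ is as required.
\end{proof}

\section{Density against mass}\label{sec:count}

\begin{proof}[Proof of Proposition~\ref{prop:core}]
Suppose that no such $A$ and $s$ exist. For every $n\ge k$ we construct a set $A_n$ of edges of level at most $n$, disjoint from $Y$. It will consist of $X_{k+1},\dots,X_n$ and some extra edges, whose total mass $T_n$ satisfies
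\begin{equation}\label{eq:lower}
 \frac{|\Sigma(A_n)|}{P_n}\ \ge\ \frac1{P_k}+2T_n .
\end{equation}
For any such set we have $\Sigma(A_n)\subseteq G_n\cap[0,\eta_k+T_n]$, so the left side of \eqref{eq:lower} is at most $1/P_n+\eta_k+T_n$. Thus \eqref{eq:lower} forces
\begin{equation}\label{eq:mass}
 T_n\le\eta_k .
\end{equation}

Start with $A_k=\emptyset$ and $T_k=0$. Given $A_{n-1}$, put $A'=A_{n-1}\cup X_n$ and $S=\Sigma(A')$. By Lemma~\ref{lem:stars}(i), $S$ contains a translate of $\Sigma(A_{n-1})\subseteq G_{n-1}$ in each of the $p_n$ cosets of $G_{n-1}$ in $G_n$. Therefore
\begin{equation}\label{eq:keep}
 \frac{|S|}{P_n}\ \ge\ \frac{|\Sigma(A_{n-1})|}{P_{n-1}}\ \ge\ \frac1{P_k}+2T_{n-1}.
\end{equation}
If $n<mP_m$, take $A_n=A'$ and $T_n=T_{n-1}$.

Now let $n\ge mP_m$. The set $A'$ is disjoint from $Y$, and its mass is at most $\eta_k+T_{n-1}\le2\eta_k$ by \eqref{eq:mass}. So, by our supposition, $S$ contains no translate of $I$. Lemma~\ref{lem:edge} and \eqref{eq:keep} give an edge $e=1/(p_jp_n)$ with $j\le m$ and
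\[
 \frac{\partial_S(e)}{P_n}\ \ge\ \frac e\delta\cdot\frac{|S|}{P_n}\ \ge\ \frac e{\delta P_k}\ =\ 2e .
\]
This edge has level $n$ and $j\le m\le n/2$, so it lies outside $A'\cup Y$. Take $A_n=A'\cup\{e\}$ and $T_n=T_{n-1}+e$. Then \eqref{eq:lower} follows from \eqref{eq:gain} and \eqref{eq:keep}, and the construction continues.

For every $n\ge mP_m$ we have $T_n-T_{n-1}\ge1/(p_mp_n)$. Since $\sum_n1/p_n$ diverges, $T_n\to\infty$. This contradicts \eqref{eq:mass}.
\end{proof}

With \S\ref{sec:reduction}, this proves Theorem~\ref{thm:main}. The argument never requires $(p_n)$ to list all the primes. It applies unchanged to any increasing sequence of primes that includes the prime factors of $b$ and satisfies $p_n=O(n\log n)$, and then uses only primes from that sequence.

\section*{Use of AI}
The proof was found and written by an AI system. Unlike those of \cite{Tan26} and \cite{Li26b}, it has not been formalised.

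\end{document}
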